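\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ob}{Ob}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tns}{\otimes}
\newcommand{\Kbar}{\overline{K}}

\title{Rank one tensors and genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\tableofcontents}

\section{Introduction}

In 1902, Dixon \cite{Dixon} wrote the equation of a plane curve as a determinant by first constructing the adjugate matrix, which has rank one along the curve. Determinantal representations of genus one curves have since become a tool in arithmetic. Bhargava and Ho \cite{BH} proved that orbits of $2\times2\times2\times2$ \emph{hypercubes}, and of $3\times3\times3$ \emph{Rubik's cubes}, classify genus one curves with a line bundle and marked points on the Jacobian. These are the two central theorems of their paper, and most of its other parametrizations are variants of them.

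We give one short proof of both theorems, valid over every field. It uses the Riemann--Roch theorem, unique factorization, and the adjugate of a matrix. The idea is that each tensor is a \emph{multiplication table}. Take degree~$2$ line bundles with $L_1\tns L_2\cong L_3\tns L_4$ and $L_1\not\cong L_2$, and let $x,y,z,w$ be bases of their sections. The four products $x_iy_j$ form a basis of $H^0(L_1\tns L_2)$. Expanding the four products $w_kz_l$ in this basis gives sixteen constants, and up to order and signs these are the entries of the hypercube. Conversely, a hypercube is a $2\times2$ matrix of bilinear forms in $x$ and $y$. Where its determinant vanishes, it factors as a column times a row, and the two factors return $L_3$ and $L_4$.

Bhargava and Ho also prove a Hermitian generalization of each theorem. These too reduce to a few lines once a rank one tensor on the curve is expanded in the coordinates of the curve. Table~\ref{tab} lists the four cases.

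\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Group & Representation & Rank one object & Formula for the tensor & \S\\
\hline
$\GL_2^4$ & $2\tns2\tns2\tns2$ & $M^*=wz^t$ & $w_kz_l=M^*_{kl}(x,y)$ & \ref{sec:main}\\
$\GL_3^3$ & $3\tns3\tns3$ & $M^*=wz^t$ & $x_3z=(x_1A_1+x_2A_2)z$ & \ref{sec:main}\\
$\GL_3\times\SL(J)$ & $3\tns J$ & $Q=\phi^\sharp$ & $Q^\sharp=f\phi$ & \ref{sec:deg3}\\
$\GL_2\times\SL_2(J)$ & $2\tns W$ & $\kappa=\phi^\flat+y\phi$ & coefficient of $y$ in $\kappa$ & \ref{sec:deg2}\\
\hline
\end{tabular}
\caption{The four parametrizations}\label{tab}
\end{table}

We now describe earlier proofs. In \cite[\S6.2]{BH}, the hypercube is the kernel of a triple multiplication map. Its nondegeneracy is proved by examining the common factors of two trilinear forms, and then using that six associated $(2,2)$-forms have the same discriminant. The relation among the $L_i$ needs a separate computation with divisors. The theorem on Rubik's cubes \cite[\S5.1]{BH}, joint with O'Neil and proved over $\mathbb C$ by Ng \cite{Ng}, uses a surjectivity theorem of Mumford. It also follows from the classification of determinantal representations of plane curves, which is proved either with free resolutions \cite{Beauville,Ishitsuka} or by Dixon's method \cite{Dolgachev,PV}. The latter needs a separate argument to show that a determinant is nonzero. Related classifications occur in noncommutative geometry \cite{BP,VdB,OU}. The Hermitian theorems are proved in \cite{BH} using Severi varieties and Zariski's connectedness theorem in degree $3$, and secant varieties, a Hilbert scheme and a ruled surface in degree $2$.

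The proofs below need none of this machinery, but their ingredients have a history. Factoring the adjugate, and lifting it off the curve, are Dixon's ideas. Lemma~\ref{lem:pencil} is Castelnuovo's pencil trick, which \cite{BH} also uses. Our construction of a Rubik's cube is an elementary case of the spectral curve correspondence \cite{BNR}. Hypercubes are viewed as two tensor decompositions of one $4$-dimensional space in \cite{BR}. Reading a cube off as one coefficient of a rank one tensor over a quadratic ring goes back to Bhargava \cite{HCL}, and Pollack \cite{Pollack} extended this to Hermitian cubes. Our contribution is to combine these ideas so that the degrees of the bundles, the relation between them, and the inverse constructions all follow from one rank one identity.

\vspace{.1in}
\noindent{\em Outline.} Section~\ref{sec:results} states the two main theorems, and Section~\ref{sec:main} contains their entire proof. Section~\ref{sec:herm}, which is independent of it, treats the Hermitian generalizations. Appendix~\ref{app} matches our definitions with the alternative ones in \cite{BH}. We do not discuss the invariant rings or the symmetrized variants. References to \cite{BH} follow the arXiv version of June 2013.

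\section{Main results: hypercubes and Rubik's cubes}\label{sec:results}

Let $K$ be any field. Genus one curves are smooth, proper and geometrically connected. For such a curve $C$ with a line bundle of degree $n$, the \emph{period-index subgroup} $\Jac^n_C(K)\subset\Jac(C)(K)$ is the group of classes of degree~$0$ line bundles defined over $K$ (see \S\ref{app:pi}).

\subsection{Orbits of hypercubes}

We write a hypercube $(h_{ijkl})\in K^2\tns K^2\tns K^2\tns K^2$ as the $2\times2$ matrix
\[
M=\Bigl(\sum_{i,j}h_{ijkl}\,x_iy_j\Bigr)_{k,l}.
\]
It is \emph{nondegenerate} if $\det M=0$ is a smooth curve in $\PP^1\times\PP^1$. Outside characteristic $2$, this is equivalent to the nonvanishing of its discriminant (see \S\ref{app:disc}).

\begin{thm}[{\cite[Theorem 2.1]{BH}}]\label{thm:HC}
The $\GL_2(K)^4$-orbits of nondegenerate hypercubes correspond canonically and bijectively to the isomorphism classes of triples $(C,L,(P,P',P''))$. Here $C$ is a genus one curve over $K$, $L$ is a line bundle of degree $2$ on $C$, and $P,P',P''$ are nonzero elements of $\Jac^2_C(K)$ with $P+P'+P''=0$.
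\end{thm}

\subsection{Orbits of Rubik's cubes}

We write a Rubik's cube $(b_{ijk})\in K^3\tns K^3\tns K^3$ as the $3\times3$ matrix $M=(\sum_ib_{ijk}x_i)_{j,k}$. It is \emph{nondegenerate} if $\det M=0$ is a smooth curve in $\PP^2$, that is, if the ternary cubic $\det M$ has nonzero discriminant.

\begin{thm}[{\cite[Theorem 3.1]{BH}}]\label{thm:RC}
The $\GL_3(K)^3$-orbits of nondegenerate Rubik's cubes correspond canonically and bijectively to the isomorphism classes of triples $(C,L,(P,P'))$. Here $C$ is a genus one curve over $K$, $L$ is a line bundle of degree $3$ on $C$, and $P,P'$ are nonzero elements of $\Jac^3_C(K)$ with $P+P'=0$.
\end{thm}

In \cite{BH}, both theorems are stated for $\operatorname{char}K\nmid6$.

\subsection*{Preliminaries and notation}

Line bundles and sections are defined over $K$, while points are $\Kbar$-points unless stated otherwise. On a genus one curve, a line bundle of degree $d\ge1$ has $h^0=d$. It is basepoint-free if $d\ge2$, and very ample if $d\ge3$. A nontrivial line bundle of degree $\le0$ has no nonzero section. Smooth plane cubics and smooth curves of bidegree $(2,2)$ in $\PP^1\times\PP^1$ are genus one curves. We write $M^*$ for the adjugate of a matrix $M$, and regard a list of sections as a column vector.

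\section{Representations associated to multiplication tables}\label{sec:main}

We treat the two cases together by setting
\[
(n,S)=(2,\ \PP^1\times\PP^1)\qquad\text{or}\qquad(n,S)=(3,\ \PP^2).
\]
When $n=2$, ``degree $d$'' for a form or a curve on $S$ means bidegree $(d,d)$. Our tensors are then the $n\times n$ matrices $M$ of forms of degree $1$ on $S$. The group acts by linear changes of the coordinates on each factor of $S$, and by $M\mapsto gMh$ with $g,h\in\GL_n(K)$. We call $M$ and $gMh$ \emph{equivalent}.

Let $C\subset S$ be a smooth curve of degree $n$. Its \emph{coordinate bundles} are the pullbacks of $\OO(1)$ from the factors of $S$. They have degree $n$, and we call them $L_1,L_2$ if $n=2$, and $L_1$ if $n=3$. Since every form vanishing on $C$ is a multiple of its equation,
\begin{equation}\label{eq:res}
\text{a form of degree less than $n$ that vanishes on $C$ is zero.}
\end{equation}

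\subsection{The curve}

\begin{lemma}\label{lem:pencil}
Let $L\not\cong N$ be line bundles of the same degree $n\ge2$ on a genus one curve. Let $x_1,x_2\in H^0(L)$ have no common zero, and let $z_1,\dots,z_n$ be a basis of $H^0(N)$. Then the products $x_iz_j$ form a basis of $H^0(L\tns N)$.
\end{lemma}

\begin{proof}
If $x_1s=x_2t$ with $s,t\in H^0(N)$, then $s/x_2=t/x_1$ is a regular section of $N\tns L^{-1}$, and so is zero. The $2n$ products are therefore independent, and $h^0(L\tns N)=2n$.
\end{proof}

\begin{lemma}\label{lem:curve}
Up to changes of coordinates, smooth curves of degree $n$ in $S$ correspond to isomorphism classes of genus one curves with two nonisomorphic line bundles $L_1,L_2$ of degree $2$ $($if $n=2)$, or with one line bundle $L_1$ of degree $3$ $($if $n=3)$.
\end{lemma}

\begin{proof}
By \eqref{eq:res}, the coordinates on each factor of $S$ are independent on $C$, so they form a basis of the sections of the coordinate bundle. If $n=2$ and $L_1\cong L_2$, we could arrange that $x=y$ on $C$. Then $x_1y_2-x_2y_1$ would vanish on $C$, contrary to \eqref{eq:res}.

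Conversely, bases of sections of the given bundles embed the curve in $S$ with degree $n$. For $n=3$ this is because $L_1$ is very ample. For $n=2$ it is because the $x_iy_j$ form a basis of the sections of the very ample bundle $L_1\tns L_2$, by Lemma~\ref{lem:pencil}. Changing the bases changes the coordinates.
\end{proof}

\subsection{Geometric construction}\label{sec:geom}

Let $M$ be nondegenerate, and let $C$ be the curve $\det M=0$. Since $d(\det M)=\tr(M^*\,dM)$ and $C$ is smooth, $M^*$ vanishes nowhere on $C$. So at every point of $C$, the matrix $M$ has corank one and $M^*$ has rank one. The image of $M^*\colon\OO_C^{\oplus n}\to\OO_C(n-1)^{\oplus n}$ is thus a line subbundle $N$, and
\begin{equation}\label{eq:factor}
M^*|_C=wz^t,
\end{equation}
where $z$ and $w$ are nowhere vanishing columns of sections of $N$ and of $N'=\OO_C(n-1)\tns N^{-1}$. From $M^*M=0$ on $C$ we get $z^tM=0$. Hence $N=N(M)$ is the pullback of $\OO(1)$ under the map $C\to\PP^{n-1}$ given by the left kernel of $M$. It depends only on the equivalence class of $M$.

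\begin{lemma}\label{lem:bases}
The bundles $N$ and $N'$ have degree $n$, and $z$ and $w$ are bases of their sections. Moreover, $N$ is not isomorphic to a coordinate bundle.
\end{lemma}

\begin{proof}
By \eqref{eq:res}, a $K$-linear relation among the entries of $z$ or of $w$ would be a relation among the columns or rows of $M^*$ on all of $S$. This is impossible, as $\det M^*\ne0$. So $N$ and $N'$ each have degree at least $n$. Their degrees add up to $\deg\OO_C(n-1)=2n$, which proves the first claim.

If $N$ were a coordinate bundle, then $N'$ would be one too, and $z$ and $w$ would be columns of linear forms. By \eqref{eq:res}, the identity $M^*=wz^t$ would hold on all of $S$, again contradicting $\det M^*\ne0$.
\end{proof}

\subsection{Bijections}

\begin{prop}\label{prop:main}
Fix a smooth curve $C\subset S$ of degree $n$. Then $M\mapsto N(M)$ is a bijection from the equivalence classes of matrices whose determinant is an equation of $C$, to the isomorphism classes of degree $n$ line bundles on $C$ other than the coordinate bundles.
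\end{prop}

\begin{proof}
\emph{Injectivity.} We have $(gMh)^*=\det(gh)\,h^{-1}M^*g^{-1}$. So, up to a scalar, equivalence changes the bases $z$ and $w$ in \eqref{eq:factor} arbitrarily. If $N(M_1)\cong N(M_2)$, we may therefore assume that $M_1^*$ is a constant multiple of $M_2^*$ on $C$, and hence on $S$ by \eqref{eq:res}. The determinants of $M_1$ and $M_2$ also agree up to a constant. Thus so do their inverses, and so do $M_1$ and $M_2$.

\emph{Surjectivity.} Let $N$ have degree $n$ and not be a coordinate bundle. Let $z$ be a basis of $H^0(N)$.

Suppose that $n=2$, and let $w$ be a basis of $H^0(L_1\tns L_2\tns N^{-1})$. By Lemma~\ref{lem:pencil}, there are bilinear forms $a,b,c,d$ in $x$ and $y$ such that, on $C$,
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}w_1z_1&w_1z_2\\w_2z_1&w_2z_2\end{pmatrix}.
\]
The form $ad-bc$ vanishes on $C$, and we claim that it is nonzero. Note that $a$ is proportional to neither $b$ nor $c$. So if $ad=bc$, unique factorization gives a common factor of $a$ and $b$ of bidegree $(1,0)$ or $(0,1)$. Then $z_1/z_2=a/b$ is a ratio of independent linear forms in $y$ alone or in $x$ alone. This makes $N$ a coordinate bundle, a contradiction. Hence $ad-bc$ is an equation of $C$, and the adjugate $M$ of the displayed matrix has $N(M)\cong N$.

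Suppose that $n=3$. Choose coordinates with $(0:0:1)\notin C$.\footnote{Some $K$-point of $\PP^2$ lies off $C$. If $K\neq\mathbb F_2$, a line has more than three $K$-points. If $K=\mathbb F_2$, then $C$ contains at most five of the seven $K$-points, by Hasse's bound.} Then $x_1$ and $x_2$ have no common zero on $C$, so Lemma~\ref{lem:pencil} gives constant matrices $A_1,A_2$ with
\[
x_3z=(x_1A_1+x_2A_2)z.
\]
Put $M=(x_3I-x_1A_1-x_2A_2)^t$. Then $z^tM=0$ on $C$, so $\det M$ vanishes on $C$. It is nonzero because it is monic in $x_3$. Hence it is an equation of $C$, and $N(M)\cong N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:HC} and \ref{thm:RC}]
By Proposition~\ref{prop:main}, nondegenerate orbits correspond to pairs $(C\subset S,\,N)$ up to changes of coordinates. Now apply Lemma~\ref{lem:curve}.

Orbits of hypercubes correspond to genus one curves with three pairwise nonisomorphic degree~$2$ line bundles $L_1$, $L_2$ and $L_3=N$. Set
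\[
L=L_1,\qquad P=L_1\tns L_2^{-1},\qquad P'=L_2\tns L_3^{-1},\qquad P''=L_3\tns L_1^{-1}.
\]
These points are nonzero, lie in $\Jac^2_C(K)$, and sum to zero. Any three such points arise from exactly one pair, namely $L_2=L\tns P^{-1}$ and $L_3=L\tns P''$.

Orbits of Rubik's cubes correspond to genus one curves with two nonisomorphic degree $3$ line bundles $L_1$ and $N$. Set $L=L_1$, $P=N\tns L_1^{-1}$ and $P'=-P$. The inverse is $N=L\tns P$.
\end{proof}

These are the same bijections as in \cite{BH}. The graph of $z$ over $C$ is the curve called $C_{123}$ there when $n=2$, and $C_{12}$ when $n=3$. The relations $L_1\tns L_2\cong L_3\tns L_4$ and $L_1^{\tns2}\cong L_2\tns L_3$ of \cite{BH} both read $N\tns N'\cong\OO_C(n-1)$.

\section{Representations associated to cubic Jordan algebras}\label{sec:herm}

In this section $\operatorname{char}K\nmid6$. We prove the two Hermitian theorems of \cite[\S5.4 and \S6.5]{BH} in the following precise form. The vector bundles in those theorems are pulled back along a map $\kappa$ from the curve to a variety of rank one elements. We record $\kappa$ itself, and make no claim about data in which only an abstract bundle is kept. Triples $(C,L,\kappa)$ and $(C',L',\kappa')$ are \emph{equivalent} if there are an isomorphism $\sigma\colon C\to C'$ and an element $g$ of the relevant group, $\SL(J)$ or $\SL_2(J)$, with $\sigma^*L'\cong L$ and $\kappa'\sigma=g\kappa$. Nondegeneracy of a tensor is meant in \cite{BH} to single out smooth curves, and we take smoothness as its definition.

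Let $J$ be a cubic Jordan algebra with norm $\Nm$, adjoint $\sharp$, and nondegenerate trace form $T$. Put $u\times v=(u+v)^\sharp-u^\sharp-v^\sharp$. We use the basic polynomial identities \cite[Part II, Chapter 4]{McCrimmon}
\begin{equation}\label{eq:jordan}
d\Nm_u(v)=T(u^\sharp,v),\qquad (u^\sharp)^\sharp=\Nm(u)\,u,\qquad \Nm(u^\sharp)=\Nm(u)^2.
\end{equation}

\subsection{Degree 3: Hermitian Rubik's cubes}\label{sec:deg3}

Let $X_J\subset\PP(J)$ be the locus $u^\sharp=0$, and let $\SL(J)$ be the group of linear maps preserving $\Nm$. For $g\in\SL(J)$, let $g'$ be its inverse transpose with respect to $T$. The first identity in \eqref{eq:jordan} gives $(gu)^\sharp=g'u^\sharp$, so $g$ preserves $X_J$. The other two show that $\sharp$ is dominant and that $g'\in\SL(J)$.

We view $\phi\in K^3\tns J$ as a $J$-valued linear form in $x_1,x_2,x_3$, and call it \emph{nondegenerate} if $\Nm(\phi)=0$ is a smooth cubic.

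Consider triples $(C,L,\kappa)$, where $C$ is a genus one curve, $L$ has degree $3$, and $\kappa\colon C\to X_J$ satisfies $\kappa^*\OO(1)\cong L^{\tns2}$. A basis of $H^0(L)$ embeds $C$ as a plane cubic $f=0$. Quadratic forms restrict isomorphically onto $H^0(L^{\tns2})$, by \eqref{eq:res} and a count of dimensions. So $\kappa$ is given by a $J$-valued quadratic form $Q$, unique up to a scalar. The triple is \emph{nondegenerate} if $\Nm(Q)\ne0$.

\begin{thm}\label{thm:deg3}
Nondegenerate $\GL_3(K)\times\SL(J)$-orbits on $K^3\tns J$ correspond bijectively to equivalence classes of nondegenerate triples $(C,L,\kappa)$. In every such triple, $\kappa$ is a closed immersion.
\end{thm}

\begin{proof}
Given $\phi$, put $f=\Nm(\phi)$ and $Q=\phi^\sharp$. Since $df=T(Q,d\phi)$, the form $Q$ has no zero on the smooth curve $f=0$. Also $Q^\sharp=f\phi$ and $\Nm(Q)=f^2$. So $Q$ defines a nondegenerate triple.

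Given a nondegenerate triple, $Q^\sharp$ vanishes on $C$, so $Q^\sharp=f\phi$ for a linear form $\phi$. Applying $\sharp$ gives $f^2\phi^\sharp=\Nm(Q)\,Q$. As $f$ is irreducible and does not divide $Q$, we get $\Nm(Q)=\gamma f^2$ with $\gamma\in K^\times$. Therefore
\[
\phi^\sharp=\gamma Q,\qquad \Nm(\phi)=f^{-3}\Nm(Q)^2=\gamma^2f.
\]
So $\phi$ is nondegenerate and returns the given triple. The two constructions are mutually inverse up to scalars and the choice of basis, both of which $\GL_3(K)$ absorbs. Replacing $\phi$ by $g\phi$ replaces $\kappa$ by $g'\kappa$. This proves the bijection.

For the last claim, work over $\Kbar$. The form $\phi^\sharp$ has no zero on $C$, and none off $C$ since its norm is $f^2$. In particular $\phi$ is injective. Suppose that $\phi^\sharp\colon\PP^2\to\PP(J)$ fails to separate points or tangent vectors. Then $\phi(p)\times\phi(r)=0$ for some independent $p,r$. Indeed, if $\phi(p_1)^\sharp=\phi(p_2)^\sharp$, take $p_1\pm p_2$; and if $\phi(p)\times\phi(v)=\lambda\phi(p)^\sharp$, take $r=v-\lambda p/2$. It follows that $\phi(p+tr)^\sharp=\phi(p-tr)^\sharp$. Applying $\sharp$ gives
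\[
f(p+tr)\,\phi(p+tr)=f(p-tr)\,\phi(p-tr).
\]
Since $\phi(p\pm tr)$ are independent for $t\neq0$, the cubic $f$ vanishes on a line. This contradicts smoothness.
\end{proof}

\subsection{Hermitian cubes}

Let $W=K\oplus J\oplus J\oplus K$. For $v=(a,b,c,d)$, put $m=ad-T(b,c)$. The discriminant and the symplectic form on $W$ are
\begin{align*}
q(v)&=m^2-4T(b^\sharp,c^\sharp)+4a\Nm(c)+4d\Nm(b),\\
\langle v,v'\rangle&=ad'-T(b,c')+T(c,b')-da'.
\end{align*}
The cubic map $\flat$ is defined by $dq_v(v')=2\langle v^\flat,v'\rangle$. Thus $\langle v^\flat,v\rangle=2q(v)$, and
\[
v^\flat=\bigl(ma+2\Nm(b),\ \ mb+2c\times b^\sharp-2ac^\sharp,\ \ -mc-2b\times c^\sharp+2db^\sharp,\ \ -md-2\Nm(c)\bigr).
\]
Let $\SL_2(J)$ be the group of linear maps preserving $q$ and $\langle\,,\rangle$. It commutes with $\flat$. We quote one standard fact \cite{Brown}, \cite[\S3]{Krutelevich}: for each $\beta\in J$, this group contains the translation
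\[
(a,b,c,d)\mapsto\bigl(a,\ b+a\beta,\ c+b\times\beta+a\beta^\sharp,\ d+T(c,\beta)+T(b,\beta^\sharp)+a\Nm(\beta)\bigr).
\]
Write $e(\beta)=(1,\beta,\beta^\sharp,\Nm(\beta))$. Translation by $\beta$ sends $e(\alpha)$ to $e(\alpha+\beta)$. The \emph{rank one cone} $\widehat X$ is the Zariski closure of the set of all $\lambda e(\beta)$. It is irreducible of dimension $\dim J+1=\frac12\dim W$. Let $X_W\subset\PP(W)$ be its projectivization.

The next lemma is known in substance; compare \cite[\S6.4]{BH} for (i) and \cite{Pollack} for (ii). We include a proof.

\begin{lemma}\label{lem:rankone}
The following hold over $\Kbar$.
\begin{enumerate}
\item[\rm(i)] If $u,u'\in\widehat X$ and $\delta=\langle u,u'\rangle$, then $q(u+u')=\delta^2$ and $(u+u')^\flat=\delta(u-u')$.
\item[\rm(ii)] If $y^2=q(v)$, then $v^\flat+yv\in\widehat X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By density, scaling and translation, we may take $u=(\lambda,0,0,0)$ and $u'=e(\beta)$. Put $\nu=\Nm(\beta)$, so that $\delta=\lambda\nu$. For $v=u+u'$, the identities \eqref{eq:jordan} give
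\[
m=(\lambda-2)\nu,\qquad T(b^\sharp,c^\sharp)=3\nu^2,\qquad c\times b^\sharp=2\nu\beta,\qquad b\times c^\sharp=2\nu\beta^\sharp.
\]
Substituting, we find $q(v)=\lambda^2\nu^2$ and $v^\flat=\lambda\nu\,(\lambda-1,-\beta,-\beta^\sharp,-\nu)$, as required.

(ii) For $v=u+u'$, part (i) gives $v^\flat+\delta v=2\delta u$ and $v^\flat-\delta v=-2\delta u'$. So (ii) holds for such $v$, with either choice of $y$. These formulas also show that addition $\widehat X\times\widehat X\to W$ is at most two-to-one where $\delta\ne0$. It is therefore dominant, by dimension. Hence the closed condition (ii) holds on a dense subset of the double cover $y^2=q(v)$, and so on all of it.
\end{proof}

The proof shows that $\widehat X$ is the closure of the set of vectors in (ii). In particular, $\SL_2(J)$ preserves $\widehat X$.

\subsection{Degree 2: Hermitian hypercubes}\label{sec:deg2}

We view $\phi\in K^2\tns W$ as a $W$-valued linear form in $x_1,x_2$, and call it \emph{nondegenerate} if the binary quartic $q(\phi)$ has four distinct roots.

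Consider triples $(C,L,\kappa)$, where $C$ is a genus one curve, $L$ has degree $2$, and $\kappa\colon C\to X_W$ satisfies $\kappa^*\OO(1)\cong L^{\tns3}$. Let $\iota$ be the involution of the double cover $C\to\PP^1$ given by $L$. The triple is \emph{nondegenerate} if $\langle\kappa(p),\kappa(\iota p)\rangle\ne0$ for some point $p$.

\begin{thm}\label{thm:deg2}
Nondegenerate $\GL_2(K)\times\SL_2(J)$-orbits on $K^2\tns W$ correspond bijectively to equivalence classes of nondegenerate triples $(C,L,\kappa)$.
\end{thm}

\begin{proof}
Given $\phi$, let $C$ be the curve $y^2=q(\phi)$ in $\PP(1,1,2)$, let $L=\OO_C(1)$, and put
\[
\kappa=\phi^\flat+y\phi.
\]
This takes values in $\widehat X$ by Lemma~\ref{lem:rankone}(ii). At a zero of $\kappa$ we would have $2q(\phi)=\langle\kappa,\phi\rangle=0$. Then $y=0$ and $\phi^\flat=0$, so $q(\phi)$ would have a repeated root. Hence $\kappa$ defines a map $C\to X_W$ with $\kappa^*\OO(1)\cong L^{\tns3}$. The triple is nondegenerate, since $\langle\kappa,\kappa\circ\iota\rangle=-4y\,q(\phi)$.

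Given a nondegenerate triple, choose a basis $x_1,x_2$ of $H^0(L)$. Then $C$ is the curve $y^2=f(x)$ for a quartic $f$ with distinct roots, where $y\in H^0(L^{\tns2})$ is unique up to a scalar and $\iota$ negates $y$. The four cubic monomials in $x$, together with $x_1y$ and $x_2y$, form a basis of $H^0(L^{\tns3})$. So
\[
\kappa=\psi+y\phi
\]
for a cubic form $\psi$ and a linear form $\phi$, unique up to scalars. The quartic $h=\langle\psi,\phi\rangle$ is nonzero, by nondegeneracy. Apply Lemma~\ref{lem:rankone}(i) to $u=\psi+y\phi$ and $u'=-\psi+y\phi$, for which $\delta=2yh$. This gives
\[
4f\,q(\phi)=h^2,\qquad 2f\phi^\flat=h\psi.
\]
As $f$ is squarefree, the first equation forces $h=2\gamma f$ with $\gamma\in K^\times$. Therefore
\[
q(\phi)=\gamma^2f,\qquad \gamma\kappa=\phi^\flat+(\gamma y)\phi.
\]
So $\phi$ is nondegenerate, and $(x,y)\mapsto(x,\gamma y)$ identifies the given triple with the triple of $\phi$. The two constructions are mutually inverse up to scalars and the choice of basis, both of which $\GL_2(K)$ absorbs. Replacing $\kappa$ by $g\kappa$ replaces $\phi$ by $g\phi$. This proves the bijection.
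\end{proof}

The points $\kappa(p)$ and $\kappa(\iota p)$ span the secant line of $X_W$ through $\phi(x(p))$, for general $p$. Thus $\kappa$ is the map constructed in \cite[\S6.5]{BH}.

\appendix
\section{The discriminant and the period-index subgroup}\label{app}

Each of these notions has two descriptions in \cite{BH}. We check that they agree.

\subsection{The discriminant}\label{app:disc}

Let $\operatorname{char}K\ne2$. For a hypercube, write $F=\det M=a(x)y_1^2+b(x)y_1y_2+c(x)y_2^2$. In \cite[\S2.2]{BH}, the discriminant of the hypercube is that of the quartic $f_1=b^2-4ac$. We show that $F=0$ is singular if and only if $f_1$ has a repeated root, where the zero form counts as both.

Work over $\Kbar$ in affine coordinates, with $F=a(t)u^2+b(t)u+c(t)$. If the origin is a singular point, then $b(0)=c(0)=c'(0)=0$, so $t^2\mid f_1$. Conversely, suppose that $t^2\mid f_1$. If $F$ vanishes on the fiber $t=0$, then any zero of $\partial F/\partial t$ on that fiber is a singular point. Otherwise $F$ has a double root on the fiber, which we move to $u=0$. Then $b(0)=c(0)=0\ne a(0)$ and $0=f_1'(0)=-4a(0)c'(0)$, so the origin is singular.

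\subsection{The period-index subgroup}\label{app:pi}

Let $n$ be invertible in $K$, let $L$ have degree $n$ on $C$, and let $E=\Jac(C)$. A rational divisor class $D$ of degree $n$ on a torsor of $E$ gives the $E[n]$-torsor $\{p: np\sim D\}$, and so a class in $H^1(K,E[n])$. The obstruction map $\Ob$ to the Brauer group kills this class exactly when $D$ comes from a line bundle over $K$ \cite{ONeil,CFOSS}.

Let $\xi$ be the class of $(C,L)$, and let $a(P)$ be the Kummer class of $P\in E(K)$. In \cite[Appendix A]{BH}, the period-index subgroup is defined by the condition
\[
\Ob(\xi+a(P))-\Ob(\xi)-\Ob(a(P))=0.
\]
The last two terms vanish, because $L$ and $\OO_E((n-1)O+P)$ are line bundles over $K$. Adding the torsors $\{p:np\sim L\}$ and $\{R:nR=P\}$ shows that $\xi+a(P)$ is the class of $(C,L+P)$. So the condition says that $L+P$, or equivalently $P$, comes from a line bundle on $C$ over $K$. This is the description used in Section~\ref{sec:results} and in \cite[\S2.3]{BH}.

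\end{document}
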